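\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ind}{\mathbf 1}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\lcm}{lcm}

\title{An exponential saving in Erd\H{o}s Problems 1095 and 451\\
via separated Fourier weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let \(g(k)\) be the least integer \(n>k+1\) for which every prime factor of
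\(\binom nk\) exceeds \(k\).  Estimating \(g(k)\) is Erd\H{o}s Problem~1095.
In 1974, Ecklund, Erd\H{o}s, and Selfridge obtained
\(g(k)\leq\exp((1+o(1))k)\) and conjectured that \(g(k)<\lcm(1,\ldots,k)\)
for all large \(k\).  We prove
\[
 \limsup_{k\to\infty}\frac{\log g(k)}{k}
 \leq1-\frac{2\gamma}{3}-\frac{\pi^2}{144}=0.5466\ldots,
\]
where \(\gamma\) is Euler's constant.  This confirms their conjecture with an
exponential margin.  For the threshold \(n_k\) of Erd\H{o}s Problem~451, we
lower the exponent from \(1\) to \((1+2\log2)/3=0.7954\ldots\).  Erd\H{o}s's
prediction \(n_k=\exp(o(k))\) remains open.

Both bounds come from a Chinese remainder theorem for short intervals, in
which the saving at each prime is measured by the additive energy of the
permitted residues.  We expand the indicator of the solutions in a Fourier
series and discard an exponentially small part of its spectrum.  A Johnson
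bound and a blockwise likelihood comparison show that the remaining
frequencies are well separated.  The square of the truncated series is then a
sieve weight which detects a solution in every short interval.
\end{abstract}

\section{Introduction and statement of the results}

For integers \(n>k\geq2\), call \(\binom nk\) \emph{good} if it has no prime
factor \(p\leq k\).  The Erd\H{o}s--Selfridge function is
\begin{equation}\label{eq:def-g}
 g(k):=\min\left\{n>k+1:\binom nk\text{ is good}\right\}.
\end{equation}
A companion threshold is
\begin{equation}\label{eq:def-nk}
 n_k:=\min\{n>2k:(n-1)(n-2)\cdots(n-k)
       \text{ has no prime factor in }(k,2k)\}.
\end{equation}
Their estimation appears as Problems~1095 and~451 in Bloom's database
\cite{Bloom}.

Ecklund, Erd\H{o}s, and Selfridge \cite{EES} showed that, for some \(c>0\),
\begin{equation}\label{eq:known-g}
 k^{1+c}<g(k)\leq\exp((1+o(1))k),
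\end{equation}
and conjectured that \(g(k)<L_k:=\lcm(1,\ldots,k)\) for all large \(k\).  The
lower bound was improved by Erd\H{o}s, Lacampagne, and Selfridge \cite{ELS},
by Granville and Ramar\'e \cite{GR}, and by Konyagin \cite{Konyagin}, who
reached \(\log g(k)\gg(\log k)^2\).  Sorenson, Sorenson, and Webster
\cite{SSW} gave heuristic evidence that \(\log g(k)\asymp k/\log k\).
Erd\H{o}s \cite{Erdos1979} expected \(n_k\) to grow faster than every power
of \(k\), but to satisfy \(n_k<\exp(\eps k)\) for every fixed \(\eps>0\) and
all large \(k\).  Van Doorn and Tang \cite{vDT} recently proved the first of
these predictions.  In the other direction they record only
\begin{equation}\label{eq:known-nk}
 n_k\leq\exp((1+o(1))k).
\end{equation}
The upper bounds in \eqref{eq:known-g} and \eqref{eq:known-nk} come from
prescribing a residue class at each relevant prime.  We know of no earlier
improvement of the exponent \(1\) in either of them.

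We improve both exponents.  Write \(\gamma\) for Euler's constant, and put
\[
 \alpha=1-\frac{2\gamma}{3}-\frac{\pi^2}{144}=0.5466\ldots,
 \qquad
 \alpha'=\frac{1+2\log2}{3}=0.7954\ldots.
\]

\begin{theorem}[Exponential saving for Problem~1095]\label{thm:main}
Let \(\delta>0\), and let \(k\) be sufficiently large in terms of \(\delta\).
Then every subinterval of \((k+1,\infty)\) of length
\(\exp((\alpha+\delta)k)\) contains an integer \(n\) for which \(\binom nk\)
is good.  In particular,
\begin{equation}\label{eq:main}
 \boxed{g(k)\leq\exp\bigl((\alpha+o(1))k\bigr).}
\end{equation}
Hence \(g(k)<L_k^{0.55}\) for all large \(k\), and the conjecture of Ecklund,
Erd\H{o}s, and Selfridge holds.
\end{theorem}

\begin{theorem}[Exponential saving for Problem~451]\label{thm:451}
As \(k\to\infty\),
\begin{equation}\label{eq:451}
 n_k\leq\exp\bigl((\alpha'+o(1))k\bigr).
\end{equation}
\end{theorem}

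Theorem~\ref{thm:451} falls short of Erd\H{o}s's prediction.
Section~\ref{sec:relation} shows that the predicted size can be attained if a
short range of primes is omitted.

The two theorems are applications of one general statement.  For a nonempty
set \(A\subseteq\Z/p\Z\), define its normalized additive energy by
\begin{equation}\label{eq:def-kappa}
 \kappa(A):=
 \frac{\#\{(a_1,a_2,a_3,a_4)\in A^4:a_1+a_2=a_3+a_4\}}{p\lvert A\rvert^2}.
\end{equation}
Thus \(0<\kappa(A)\leq\lvert A\rvert/p\).

\begin{theorem}[Chinese remaindering in short intervals]\label{thm:crt}
Let \(0<\eps<1/4\), and let \(X\) be an integer which is sufficiently large in
terms of \(\eps\).  Let \(\cP\) be a set of \(N\geq\sqrt X\) primes in
\([\eps X,X]\).  For \(p\in\cP\), let \(A_p\subseteq\Z/p\Z\) and
\(B_p\subseteq\Z/p^2\Z\), and suppose that
\begin{equation}\label{eq:crt-hyp}
 \lvert A_p\rvert\geq\eps p\quad(p\in\cP),
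 \qquad
 \sum_{p\in\cP}\frac{\lvert B_p\rvert}{p^2}\leq\frac\eps8.
\end{equation}
Put \(K=\sum_{p\in\cP}\kappa(A_p)\).  If \(H\geq X^{N-K+\eps N}\), then any
\(H\) consecutive integers include an integer \(t\) with
\begin{equation}\label{eq:crt-conclusion}
 t\bmod p\in A_p,\qquad t\bmod p^2\notin B_p\qquad(p\in\cP).
\end{equation}
\end{theorem}

Informally, the prime \(p\) costs a factor \(p^{1-\kappa(A_p)}\) instead of
\(p\).  The proof has an arithmetic part and a probabilistic part.  The
arithmetic part is that two distinct fractions \(\sum_pb_p/p\) can be very
close modulo one only if their numerators differ at many primes.  The
probabilistic part uses this to select a set of well separated fractions
carrying almost all the Fourier mass of the solution set.

\begin{remark}[Sources of the method]\label{rem:sources}
The principle that decoding a dual code produces solutions of a system of
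constraints is due to Regev \cite{Regev}, and it underlies decoded quantum
interferometry \cite{DQI}.  A fourth moment of the type
\eqref{eq:def-kappa} governs the soft-decoding version of Chailloux and
Tillich \cite{CT} for Reed--Solomon codes.  Worst-case results for those codes
were obtained by Sun and Wootters \cite{SW} and, using list decoding of the
dual code, by Horinaga and Yamakawa \cite{HY}.  Lemma~\ref{lem:johnson} is a
weighted form of Johnson's bound \cite{Johnson}; for Chinese remainder codes
see Guruswami, Sahai, and Sudan \cite{GSS}.  Lemma~\ref{lem:selection} is an
analogue of a theorem of Pernice, Sprumont, and Wootters \cite{PSW}, who,
following Tillich and Z\'emor \cite{TZ}, passed from list decoding to the
decoding of random errors.  The weight in Section~\ref{sec:weight} has the
shape of Selberg's lower-bound sieve \cite{Selberg}.  We prove all the
versions that we need.
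\end{remark}

Section~\ref{sec:prelim} collects the carry criterion and computes the energy
of an arc of residues.  Section~\ref{sec:scales} fixes the scales and defines
the forbidden differences.  Section~\ref{sec:estimates} proves two estimates
for the spectral measure, which Section~\ref{sec:select} combines to select
the frequencies.  Section~\ref{sec:weight} constructs the weight and proves
Theorem~\ref{thm:crt}.  Section~\ref{sec:completion} deduces
Theorems~\ref{thm:main} and~\ref{thm:451}.

The letter \(p\) is reserved for primes.  We write \(e(x)=\exp(2\pi ix)\) and
\(x_+=\max(x,0)\).  The fractional part of \(x\) is \(\{x\}\), its distance to
the nearest integer is \(\|x\|\), and \([m]_q\in\{0,\ldots,q-1\}\) is the
remainder of \(m\) modulo \(q\).  The parameter \(\eps\) stays fixed as \(X\)
or \(k\) grows, and error terms may depend on it.

\section{Carries, prime sums and the energy of an arc}\label{sec:prelim}

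For \(p\leq k\), let \(q_p\) be the least power of \(p\) exceeding \(k\).  We
use Kummer's theorem \cite{Kummer} in the following form.

\begin{lemma}[Carry criterion]\label{lem:carry}
Let \(m\geq1\) and \(p\leq k\).  Suppose that
\begin{equation}\label{eq:no-carry}
 [m]_q+[k]_q<q
\end{equation}
for every power \(q\) of \(p\) with \(p\leq q\leq q_p\).  Then
\(p\nmid\binom{m+k}{k}\).  In particular, this conclusion holds if
\(q_p\mid m\).
\end{lemma}

\begin{proof}
By Legendre's formula, the exponent of \(p\) in \(\binom{m+k}{k}\) is the
number of powers \(q=p^a\), \(a\geq1\), for which \eqref{eq:no-carry} fails.
If \(q>q_p\), then \([k]_q=k\) and \([m]_q\leq q-q_p+[m]_{q_p}\).  Hence
\eqref{eq:no-carry} for \(q_p\) implies \eqref{eq:no-carry} for \(q\).
\end{proof}

The prime number theorem gives \(\log L_k=(1+o(1))k\).  It also gives, for
each bounded Riemann integrable function \(F\) on \((0,2]\),
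\begin{equation}\label{eq:pnt}
 \sum_{p\leq2k}F(p/k)=\left(\int_0^2F(x)\,dx+o(1)\right)\frac{k}{\log k}.
\end{equation}
Indeed, this is immediate for step functions, and the general case follows by
approximating \(F\) from above and below.

The permitted residues in both problems form dilated arcs.  For
\(0<\rho\leq1\), put
\begin{equation}\label{eq:def-phi}
 \phi(\rho)=\frac{2\rho}{3}+\frac{(2\rho-1)_+^3}{3\rho^2}.
\end{equation}
Since \((2\rho-1)_+\leq\rho\), we have \(0<\phi(\rho)\leq\rho\).

\begin{lemma}[Energy of an arc]\label{lem:arc}
Let \(I\subseteq\Z/p\Z\) consist of \(\rho p\geq1\) consecutive residues, and
let \(u\) be a unit modulo \(p\).  Then
\begin{equation}\label{eq:arc}
 \kappa(uI)=\phi(\rho)+O\!\left(\frac1{\rho^2p}\right).
\end{equation}
\end{lemma}

\begin{proof}
Dilation preserves \(\kappa\), so we may take \(u=1\).  For \(0\leq x<p\),
\[
 \lvert I\cap(I+x)\rvert=p\,T(x/p),
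 \qquad
 T(y)=(\rho-y)_++(\rho-1+y)_+.
\]
The numerator in \eqref{eq:def-kappa} is therefore
\(p^2\sum_{0\leq x<p}T(x/p)^2\).  On \([0,1]\), the function \(T\) is
\(1\)-Lipschitz and lies between \(0\) and \(1\).  Consequently,
\[
 \rho^2\kappa(I)=\int_0^1T(y)^2\,dy+O(1/p)
 =\frac23\rho^3+\frac13(2\rho-1)_+^3+O(1/p).
 \qedhere
\]
\end{proof}

\section{Scales and the forbidden differences}\label{sec:scales}

In Sections~\ref{sec:scales}--\ref{sec:weight} we work under the hypotheses of
Theorem~\ref{thm:crt}.  Put
\begin{equation}\label{eq:scales}
 \eta=\frac\eps{10},
 \qquad
 d=\lceil N-K+5\eta N\rceil,
 \qquad
 J=2X^{d+2}.
\end{equation}
As \(0\leq K\leq N\), we have \(5\eta N\leq d\leq2N\).

Let \(\Gamma=\prod_{p\in\cP}\Z/p\Z\).  For \(b\in\Gamma\), let \(w(b)\) be the
number of nonzero coordinates of \(b\), and set
\begin{equation}\label{eq:def-theta}
 \theta(b)=\sum_{p\in\cP}\frac{b_p}{p}\in\mathbb Q/\Z.
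\end{equation}
The Chinese remainder theorem shows that \(\theta\) is an injective
homomorphism.

Write \(\rho_p=\lvert A_p\rvert/p\) and \(f_p=\rho_p^{-1/2}\ind_{A_p}\), and
define
\[
 \widehat f_p(y)=\frac1p\sum_{x\bmod p}f_p(x)e(-xy/p),
 \qquad
 \mu_p(y)=\lvert\widehat f_p(y)\rvert^2.
\]
Orthogonality of characters gives
\begin{equation}\label{eq:mu-facts}
 \sum_y\mu_p(y)=1,
 \qquad
 \mu_p(0)=\rho_p\geq\eps,
 \qquad
 \sum_y\mu_p(y)^2=\kappa(A_p).
\end{equation}
We call the product probability measure \(\mu=\prod_p\mu_p\) on \(\Gamma\) the
\emph{spectral measure}.  With \(\widehat f(b)=\prod_p\widehat f_p(b_p)\), we
have
\begin{equation}\label{eq:def-f}
 f(t):=\prod_{p\in\cP}f_p(t)
 =\sum_{b\in\Gamma}\widehat f(b)\,e(\theta(b)t),
 \qquad
 \lvert\widehat f(b)\rvert^2=\mu(b).
\end{equation}

Testing \eqref{eq:crt-conclusion} at a single prime introduces an additional
frequency, which belongs to
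\[
 \Xi=\bigcup_{p\in\cP}p^{-2}\Z/\Z.
\]
Note that \(0\in\Xi\), \(\Xi=-\Xi\), and \(\lvert\Xi\rvert\leq X^3\).  The
\emph{forbidden differences} are the elements of
\begin{equation}\label{eq:forbidden}
 \cF=\bigcup_{\xi\in\Xi}\cF_\xi,
 \qquad
 \cF_\xi=\{c\in\Gamma:0<\|\theta(c)+\xi\|<1/J\}.
\end{equation}
This set satisfies \(\cF=-\cF\).

\begin{lemma}[Denominator bound]\label{lem:distance}
Let \(\xi\in\Xi\).  Every \(c\in\cF_\xi\) has \(w(c)>d\), and any two distinct
elements \(c,c'\) of \(\cF_\xi\) have \(w(c-c')>d\).
\end{lemma}

\begin{proof}
The nonzero element \(\theta(c)+\xi\) of \(\mathbb Q/\Z\) has denominator at
most \(X^{w(c)+2}\).  Hence \(X^{-w(c)-2}<1/J\), which gives \(w(c)>d\).
Similarly, \(\theta(c-c')\) is nonzero and has denominator at most
\(X^{w(c-c')}\).  Therefore
\[
 X^{-w(c-c')}\leq\|\theta(c-c')\|<2/J=X^{-d-2}.
 \qedhere
\]
\end{proof}

\section{Two estimates for the spectral measure}\label{sec:estimates}

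In this section and the next, \(\Prob\) refers to a random \(b\in\Gamma\) with
law \(\mu\).  Define the \emph{score} of \(b\) by
\begin{equation}\label{eq:score}
 s(b)=\sum_{p\in\cP}\mu_p(b_p).
\end{equation}
Its summands are independent and take values in \([0,1]\), and its mean is
\(K\) by \eqref{eq:mu-facts}.  Hoeffding's inequality \cite{Hoeffding} bounds
the probability that such a sum falls at least \(y\) below its mean by
\(\exp(-2y^2/N)\).  Thus
\begin{equation}\label{eq:hoeffding}
 \Prob\bigl(s(b)<K-\eta N\bigr)\leq\exp(-2\eta^2N).
\end{equation}

The first estimate limits the number of high-scoring points in a translate of
\(\cF\).

\begin{lemma}[Johnson bound]\label{lem:johnson}
For every \(b\in\Gamma\),
\begin{equation}\label{eq:johnson}
 \#\{c\in\cF:s(b+c)\geq K-2\eta N\}\leq2X^3/\eta.
\end{equation}
\end{lemma}

\begin{proof}
To \(a\in\Gamma\) associate the real vector \(v(a)\) with coordinates
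\[
 v(a)_{p,y}=\ind\{a_p=y\}-\mu_p(y)
 \qquad(p\in\cP,\ y\in\Z/p\Z).
\]
By \eqref{eq:mu-facts}, its Euclidean norm satisfies
\begin{equation}\label{eq:embedding}
 \lvert v(a)\rvert^2=N-2s(a)+K,
 \qquad
 \lvert v(a)-v(a')\rvert^2=2w(a-a').
\end{equation}
Fix \(\xi\in\Xi\).  Suppose that \(\ell\geq1\) of the elements \(c\) counted
in \eqref{eq:johnson} lie in \(\cF_\xi\), and let \(v_1,\ldots,v_\ell\) be the
corresponding vectors \(v(b+c)\).  Put \(D=N-K+4\eta N\).  Then
\eqref{eq:embedding} and Lemma~\ref{lem:distance} give
\[
 \lvert v_i\rvert^2\leq D,
 \qquad
 \langle v_i,v_j\rangle\leq D-d\quad(i\neq j).
\]
It follows that
\[
 0\leq\lvert v_1+\cdots+v_\ell\rvert^2
 \leq\ell D+\ell(\ell-1)(D-d)
 =\ell\bigl(d-\ell(d-D)\bigr).
\]
Since \(d-D\geq\eta N\) and \(d\leq2N\), we obtain \(\ell\leq2/\eta\).  Now
sum over \(\xi\in\Xi\).
\end{proof}

The second estimate says that a fixed translation with many nonzero
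coordinates almost always lowers the likelihood.  For \(S\subseteq\cP\), write
\(\mu_S(b)=\prod_{p\in S}\mu_p(b_p)\).

\begin{lemma}[Likelihood comparison]\label{lem:likelihood}
If \(c\in\Gamma\) has at least \(W\) nonzero coordinates in \(S\), then
\begin{equation}\label{eq:likelihood}
 \Prob\bigl(\mu_S(b+c)\geq\mu_S(b)\bigr)\leq\exp(-\eps^2W/40).
\end{equation}
\end{lemma}

\begin{proof}
On the event in question, \(\mu_S(b)\leq\sqrt{\mu_S(b)\mu_S(b+c)}\).  Summing
over the coordinates in \(S\) bounds its probability by
\[
 \prod_{p\in S}\beta_p(c_p),
 \qquad
 \beta_p(y)=\sum_{x\bmod p}\sqrt{\mu_p(x)\mu_p(x+y)}.
\]
As \(\beta_p(0)=1\), it is enough to prove that
\(\beta_p(y)\leq1-\eps^2/40\) for \(y\neq0\).

Let \(j_0=\lceil4/\eps\rceil\leq5/\eps\).  For large \(X\) we have \(j_0<p\),
so the residues \(0,y,\ldots,j_0y\) are distinct.  Hence some
\(1\leq j\leq j_0\) satisfies \(\mu_p(jy)\leq1/j_0\leq\eps/4\).  Since
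\(\mu_p(0)\geq\eps\), the Cauchy--Schwarz inequality gives
\begin{align*}
 \frac\eps4
 &\leq\Bigl(\sqrt{\mu_p(0)}-\sqrt{\mu_p(jy)}\Bigr)^2\\
 &\leq j\sum_{i=0}^{j-1}
   \Bigl(\sqrt{\mu_p(iy)}-\sqrt{\mu_p(iy+y)}\Bigr)^2
 \leq\frac5\eps\bigl(2-2\beta_p(y)\bigr).
\end{align*}
This is the required inequality.
\end{proof}

\section{Blockwise selection of the frequencies}\label{sec:select}

We now find a set of almost full measure which has no forbidden difference.

\begin{lemma}[Separated spectrum]\label{lem:selection}
There is a set \(\cG\subseteq\Gamma\) such that
\begin{equation}\label{eq:selection}
 (\cG-\cG)\cap\cF=\varnothing,
 \qquad
 \mu(\Gamma\setminus\cG)\leq\frac1{12N}.
\end{equation}
\end{lemma}

\begin{proof}
There are three steps.

\medskip
\noindent\emph{Step 1: blocks and lists.}
Partition \(\cP\) into at most \(2/\eta\) blocks, each containing at most
\(\eta N\) primes.  This is possible when \(X\) is large.  Say that
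\(c\in\Gamma\) is \emph{heavy} on a block \(S\) if it has at least
\(\eta^2N\) nonzero coordinates in \(S\).  Every \(c\in\cF\) has
\(w(c)>d\geq5\eta N\), and is therefore heavy on some block.

For a block \(S\) and \(b\in\Gamma\), define
\begin{equation}\label{eq:list}
 \cL_S(b)=\Bigl\{c\in\cF:c\text{ is heavy on }S,\quad
 \sum_{p\notin S}\mu_p(b_p+c_p)\geq K-2\eta N\Bigr\}.
\end{equation}
This list depends only on the coordinates of \(b\) outside \(S\).  Each of its
elements satisfies \(s(b+c)\geq K-2\eta N\), so Lemma~\ref{lem:johnson} gives
\begin{equation}\label{eq:list-size}
 \lvert\cL_S(b)\rvert\leq2X^3/\eta.
\end{equation}
Let \(\cG\) be the set of \(b\in\Gamma\) for which \(s(b)\geq K-\eta N\) and
\begin{equation}\label{eq:wins}
 \mu_S(b)>\mu_S(b+c)
 \qquad\text{for every block \(S\) and every \(c\in\cL_S(b)\).}
\end{equation}

\medskip
\noindent\emph{Step 2: no difference is forbidden.}
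Suppose that \(b,b'\in\cG\) and \(c=b'-b\in\cF\).  Choose a block \(S\) on
which \(c\) is heavy.  Then
\[
 \sum_{p\notin S}\mu_p(b'_p)\geq s(b')-\lvert S\rvert\geq K-2\eta N,
\]
so \(c\in\cL_S(b)\).  By \eqref{eq:wins}, \(\mu_S(b)>\mu_S(b')\).  The element
\(-c\) also lies in \(\cF\) and is heavy on the same block.  Exchanging \(b\)
and \(b'\) therefore gives \(\mu_S(b')>\mu_S(b)\), a contradiction.

\medskip
\noindent\emph{Step 3: the discarded mass.}
Fix a block \(S\), and condition on the coordinates of \(b\) outside \(S\).
The list \(\cL_S(b)\) is now determined, while the coordinates in \(S\) keep
their original law.  By \eqref{eq:list-size} and Lemma~\ref{lem:likelihood},
the conditional probability that \eqref{eq:wins} fails for this block is at
most
\[
 \frac{2X^3}{\eta}\exp(-\eps^2\eta^2N/40).
\]
Summing over the blocks and adding \eqref{eq:hoeffding}, we find
\begin{equation}\label{eq:discarded}
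 \mu(\Gamma\setminus\cG)
 \leq\exp(-2\eta^2N)+\frac{4X^3}{\eta^2}\exp(-\eps^2\eta^2N/40).
\end{equation}
Because \(X\leq N^2\), the right side is at most \(1/(12N)\) for large \(X\).
\end{proof}

\section{The square weight}\label{sec:weight}

Let \(\cG\) be given by Lemma~\ref{lem:selection}, and put
\begin{equation}\label{eq:def-G}
 G(t)=\sum_{b\in\cG}\widehat f(b)\,e(\theta(b)t).
\end{equation}
Let \(V_p(t)\) be \(1\) if either condition in \eqref{eq:crt-conclusion} fails
at \(p\), and \(0\) otherwise.  This function has period \(p^2\).  Consider
\begin{equation}\label{eq:def-Psi}
 \Psi(t)=\lvert G(t)\rvert^2\Bigl(1-\sum_{p\in\cP}V_p(t)\Bigr).
\end{equation}
Any integer \(t\) with \(\Psi(t)>0\) satisfies \eqref{eq:crt-conclusion}.  For
a periodic function \(F\) on \(\Z\), write \(\mathsf M(F)\) for its mean over a
period.

\subsection{The mean over a period}

\begin{lemma}[Complete mean]\label{lem:complete}
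We have \(\mathsf M(\Psi)\geq1/2\).
\end{lemma}

\begin{proof}
Put \(\Delta=\mu(\Gamma\setminus\cG)\).  Parseval's identity gives
\[
 \mathsf M(\lvert G\rvert^2)=1-\Delta,
 \qquad
 \mathsf M(\lvert f-G\rvert^2)=\Delta.
\]
The function \(f\) vanishes unless \(t\bmod p\in A_p\).  Residues modulo powers
of distinct primes are independent, and each \(f_p^2\) has mean one.  Hence
\[
 \mathsf M(f^2V_p)=\mathsf M(f_p^2\,\ind_{B_p})
 \leq\frac{\lvert B_p\rvert}{\eps p^2}.
\]
Using \(\lvert G\rvert^2\leq2f^2+2\lvert f-G\rvert^2\) and
\eqref{eq:crt-hyp}, we obtain
\[
 \sum_{p\in\cP}\mathsf M(\lvert G\rvert^2V_p)\leq\frac14+2N\Delta.
\]
Thus \(\mathsf M(\Psi)\geq3/4-(2N+1)\Delta\geq1/2\), by \eqref{eq:selection}.
\end{proof}

\subsection{The mean over a short interval}

Fix an integer \(t_0\), and put
\begin{equation}\label{eq:def-r}
 r=\left\lceil\frac{(N+4)\log X}{\log2}\right\rceil,
 \qquad
 Y=t_0+U_1+\cdots+U_r,
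\end{equation}
where the \(U_i\) are independent and uniform on \(\{0,1,\ldots,J-1\}\).

\begin{lemma}[Short mean]\label{lem:short}
Uniformly in \(t_0\),
\begin{equation}\label{eq:short}
 \lvert\E\Psi(Y)-\mathsf M(\Psi)\rvert\leq1/X.
\end{equation}
\end{lemma}

\begin{proof}
Expand each \(V_p\) in characters modulo \(p^2\), and multiply out
\eqref{eq:def-Psi}.  This writes \(\Psi(t)\) as a linear combination of
functions \(e(\omega t)\) with
\[
 \omega=\theta(b-b')+\xi,
 \qquad b,b'\in\cG,\quad\xi\in\Xi.
\]
The terms with \(\omega=0\) in \(\mathbb Q/\Z\) sum to \(\mathsf M(\Psi)\).
Since \(b-b'\notin\cF\), all the others have \(\|\omega\|\geq1/J\).  For these
terms, summing a geometric progression gives
\begin{equation}\label{eq:decay}
 \lvert\E\,e(\omega Y)\rvert\leq(2J\|\omega\|)^{-r}\leq2^{-r}\leq X^{-N-4}.
\end{equation}

By Cauchy--Schwarz and Parseval, the absolute values of the Fourier
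coefficients of \(G\) sum to at most \(\lvert\Gamma\rvert^{1/2}\leq X^{N/2}\),
and those of \(V_p\) sum to at most \(p\).  The absolute values of the
coefficients in our expansion therefore sum to at most
\(X^N(1+NX)\leq X^{N+3}\).  Combining this with \eqref{eq:decay} proves
\eqref{eq:short}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crt}]
Let \(t_0\) be the least of the \(H\) given integers.
Lemmas~\ref{lem:complete} and~\ref{lem:short} show that \(\E\Psi(Y)>0\).
Hence some integer \(t\in[t_0,t_0+rJ)\) has \(\Psi(t)>0\), and this \(t\)
satisfies \eqref{eq:crt-conclusion}.  Finally, \eqref{eq:scales} and
\eqref{eq:def-r} give
\[
 rJ\leq2rX^3\cdot X^{N-K+\eps N/2}\leq X^{N-K+\eps N}\leq H
\]
for large \(X\), since \(N\geq\sqrt X\).
\end{proof}

\section{Completion and evaluation of the constants}\label{sec:completion}

We begin with the integral that determines the exponent in
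Theorem~\ref{thm:main}.

\begin{lemma}[Total saving]\label{lem:integral}
We have
\begin{equation}\label{eq:integral}
 \int_0^1\phi\bigl(1-\{1/x\}\bigr)\,dx\geq\frac{2\gamma}{3}+\frac{\pi^2}{144}
 =1-\alpha.
\end{equation}
\end{lemma}

\begin{proof}
The substitution \(1/x=a+y\), with \(a\geq1\) an integer and \(0\leq y<1\),
turns the integral into
\[
 \frac23\sum_{a\geq1}\int_0^1\frac{1-y}{(a+y)^2}\,dy
 +\frac13\sum_{a\geq1}\int_0^{1/2}\frac{(1-2y)^3}{(1-y)^2(a+y)^2}\,dy.
\]
The first sum equals \(\sum_{a\geq1}(1/a-\log(1+1/a))=\gamma\).  Since
\((1-y)(a+y)\leq a\), the second is at least
\[
 \sum_{a\geq1}\frac1{a^2}\int_0^{1/2}(1-2y)^3\,dy=\frac{\pi^2}{48}.
 \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix \(0<\eps<1/4\) with \(6\eps<\delta\), and let \(k\) be large.  Put
\[
 \rho_p=1-\{k/p\},
 \qquad
 \cP=\{p:\eps k<p\leq k,\ \rho_p\geq\eps\},
 \qquad
 Q=\prod_{\substack{p\leq k\\p\notin\cP}}q_p.
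\]
We look for \(n\) of the form \(k+Qt\).

First we estimate \(Q\).  A prime \(p\leq k\) lies outside \(\cP\) exactly when
\(x=p/k\) satisfies \(x\leq\eps\) or \(\{1/x\}>1-\eps\).  These \(x\) form a
finite union of intervals in \((0,1]\), of total length at most
\[
 \eps+\sum_{a\geq1}\left(\frac1{a+1-\eps}-\frac1{a+1}\right)
 \leq\eps+\sum_{a\geq1}\frac{\eps}{a(a+1)}=2\eps.
\]
Every \(q_p\) is at most \(k^2\).  Thus \eqref{eq:pnt} gives
\begin{equation}\label{eq:Q-size}
 \log Q\leq(4\eps+o(1))k,
 \qquad
 (1-2\eps+o(1))\frac{k}{\log k}\leq N\leq(1+o(1))\frac{k}{\log k},
\end{equation}
where \(N=\lvert\cP\rvert\).

For \(p\in\cP\), we have \(q_p=p^2\) and \(p\nmid Q\).  Define
\begin{align*}
 A_p&=\{t\bmod p:[Qt]_p+[k]_p<p\},\\
 B_p&=\{t\bmod p^2:[Qt]_{p^2}+k\geq p^2\}.
\end{align*}
The set \(A_p\) is a dilate of an arc of \(\rho_pp\geq\eps p\) residues.  The
set \(B_p\) has \(k\) elements, so
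\[
 \sum_{p\in\cP}\frac{\lvert B_p\rvert}{p^2}\leq\frac{N}{\eps^2k}=o(1).
\]
Hence Theorem~\ref{thm:crt} applies with \(X=k\).  If \(t\geq1\) satisfies
\eqref{eq:crt-conclusion}, then Lemma~\ref{lem:carry}, with \(m=Qt\), shows
that no \(p\in\cP\) divides \(\binom{Qt+k}{k}\).  The same holds for the other
primes \(p\leq k\), because \(q_p\mid Qt\).  Thus \(\binom{Qt+k}{k}\) is good.

It remains to measure the interval.  The function
\(x\mapsto\phi(1-\{1/x\})\) is bounded and has only countably many
discontinuities, so it is Riemann integrable.  Since \(\phi\leq1\),
Lemma~\ref{lem:arc}, \eqref{eq:pnt}, and Lemma~\ref{lem:integral} yield
\begin{equation}\label{eq:N-K}
 N-K\leq\sum_{p\leq k}\bigl(1-\phi(\rho_p)\bigr)+O(1)
 \leq(\alpha+o(1))\frac{k}{\log k}.
\end{equation}
Let \(H=\lceil k^{N-K+\eps N}\rceil\).  By \eqref{eq:Q-size} and
\eqref{eq:N-K},
\[
 \log\bigl(Q(H+1)\bigr)\leq(\alpha+5\eps+o(1))k<(\alpha+\delta)k.
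\]
Any subinterval of \((k+1,\infty)\) of length \(\exp((\alpha+\delta)k)\)
therefore contains \(k+Qt\) for \(H\) consecutive positive integers \(t\).  One
of these values is the required \(n\).

Letting \(k\to\infty\) and afterwards \(\delta\downarrow0\) gives
\eqref{eq:main}.  The last assertion follows from \(\alpha<0.55\) and
\(\log L_k=(1+o(1))k\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:451}]
Fix \(0<\eps<1/4\).  For \(k<p<2k\), put \(\rho_p=1-k/p<1/2\).  Let \(\cP\)
consist of those primes in \((k,2k)\) with \(\rho_p\geq\eps\), and let \(Q\) be
the product of the others.  The latter are less than \((1+2\eps)k\).  Hence
\[
 \log Q\leq(2\eps+o(1))k,
 \qquad
 (1-2\eps+o(1))\frac{k}{\log k}\leq N\leq(1+o(1))\frac{k}{\log k}.
\]
For \(p\in\cP\), take
\[
 A_p=\{t\bmod p:[Qt]_p\notin\{1,\ldots,k\}\},
 \qquad
 B_p=\varnothing.
\]
Then \(A_p\) is a dilate of an arc of \(p-k=\rho_pp\) residues, and
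\(\phi(\rho_p)=2\rho_p/3\).  By Lemma~\ref{lem:arc} and \eqref{eq:pnt},
\[
 N-K\leq
 \left(\int_1^2\left(\frac13+\frac2{3x}\right)dx+o(1)\right)\frac{k}{\log k}
 =(\alpha'+o(1))\frac{k}{\log k}.
\]
Apply Theorem~\ref{thm:crt}, with \(X=2k\), to consecutive integers starting
from \(2k+1\).  It provides \(t\) satisfying \eqref{eq:crt-conclusion} with
\[
 2k<t\leq\exp\bigl((\alpha'+\eps+o(1))k\bigr).
\]
Put \(n=Qt\).  No prime in \(\cP\) divides \((n-1)\cdots(n-k)\), by the choice
of \(A_p\).  Every other prime in \((k,2k)\) divides \(n\), so it divides none
of \(n-1,\ldots,n-k\).  Thus \(n_k\leq\exp((\alpha'+3\eps+o(1))k)\).  Since
\(\eps\) is arbitrary, \eqref{eq:451} follows.
\end{proof}

\section{Structure of the argument}

The quantity \(N-K\) in Theorem~\ref{thm:crt} is the expected number of
coordinates in which two independent samples from \(\mu\) differ.  The scale
\(J\) is chosen so that a forbidden difference has more nonzero coordinates
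than this.  That alone does not exclude a pairing of typical points by
forbidden differences.  Lemma~\ref{lem:selection} excludes it by using the fact
that being forbidden depends only on the difference.  The coordinates outside
a block determine a short list of competitors, and the independent coordinates
inside the block decide between them.

The truncated series \(G\) need not vanish off the solution set.  It is enough
that the weighted mean number of violated conditions is less than one.  This
explains both why the discarded mass is made smaller than \(1/N\) and why
\(\Xi\) involves only one prime at a time.  In particular, the conditions
modulo \(p^2\) cost only the factor \(X^2\) in \(J\).

Apart from the requirement \(d\gg N\), the value of \(d\) matters only in
Lemma~\ref{lem:johnson}.  A bound \(\exp(o(N))\) for the lists at a smaller
value of \(d/N\) would lower both exponents.  We have not proved such a bound,
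and we do not claim that our constants are optimal.

\section{Relation to the original questions}\label{sec:relation}

Theorem~\ref{thm:main} settles the conjecture \(g(k)<L_k\) of Ecklund,
Erd\H{o}s, and Selfridge.  It does not determine the order of \(\log g(k)\),
which is now known to lie between a constant multiple of \((\log k)^2\) and
\((\alpha+o(1))k\).

For Problem~451, the predicted bound can be reached once the primes closest to
\(k\) are left out.  The proof combines Dirichlet's box principle with a
common shift that makes two-sided approximations one-sided, a device used by
Bae \cite{Bae} for Problem~684.

\begin{proposition}[Omitting a short range]\label{prop:short-range}
Fix \(0<\eps<1\).  For all large \(k\), there is an integer \(n\) with
\(2k<n\leq\exp(\eps k)\) such that \((n-1)\cdots(n-k)\) has no prime factor in
\([k+k^{1-\eps/2},2k)\).
\end{proposition}

\begin{proof}
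Let \(h=\lfloor k^{1-\eps/2}/2\rfloor\).  As \(m\) runs over the integers, the
vector \((\lfloor[m]_p/h\rfloor)_{k<p<2k}\) takes at most
\[
 C=\prod_{k<p<2k}\lceil p/h\rceil=\exp\bigl((\eps/2+o(1))k\bigr)
\]
values.  It therefore agrees at two of the integers \(3kj\), where
\(0\leq j\leq C\).  Their positive difference \(t\) lies in \([3k,3kC]\), and
for each \(k<p<2k\) it satisfies \(t\equiv z_p\pmod p\) with
\(\lvert z_p\rvert<h\).  Put \(n=t-h\), so that \(2k<n\leq\exp(\eps k)\).  For
\(1\leq i\leq k\),
\[
 i-n\equiv i+h-z_p\pmod p,
 \qquad
 0<i+h-z_p<k+2h.
\]
Hence \(p\nmid n-i\) whenever \(k+2h\leq p<2k\).
\end{proof}

The omitted primes have product \(\exp(o(k))\), so they too can be avoided on
their own by an integer of subexponential size.  Erd\H{o}s's prediction asks
for a single such integer which avoids both ranges.  For that we have obtained
only the exponent \(\alpha'\) of Theorem~\ref{thm:451}.

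\end{document}
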